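\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\vecs}{\mathfrak X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title[Counting families of Poisson structures]{Counting families of Poisson structures on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Poisson structures on $\mathbb P^n$ form a projective variety whose irreducible components have been classified only for $n\le 3$.
We prove that the number of these components is $\exp(n^{3+o(1)})$. The same estimate holds for the variety of quadratic Poisson structures on $\mathbb C^n$.
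\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Families of Poisson structures}
A holomorphic bivector field $\Pi$ is a Poisson structure when its Schouten bracket with itself is zero. On projective space this is a finite system of quadratic equations. Its solutions form a cone
\[
\cP_n=\Big\{\Pi\in H^0\big(\PP^n,\textstyle\bigwedge^2T\PP^n\big)\ \Big|\ [\Pi,\Pi]=0\Big\},
\]
with projectivization $\mathrm{Poisson}(\PP^n)$. A basic problem, surveyed in \cite{Pym}, is to describe the irreducible components of $\cP_n$, that is, the maximal families of Poisson structures.

There is one component for $n=2$, and there are six for $n=3$ by the work of Cerveau and Lins Neto \cite{CLN} and of Loray, Pereira and Touzet \cite{LPT}. For $n=4$, Matviichuk, Pym and Schedler \cite{MPS} found $40$ components. These are indexed by smoothing diagrams, which are decorated graphs on the set of coordinate hyperplanes. Components known in arbitrarily large dimension include the diagonal structures \cite{LP}, certain structures of rank two \cite{Lima}, and one series of the elliptic structures of Feigin and Odesskii \cite{PS}.

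In this paper we determine how fast the complete list grows with $n$. We write $\kappa(Y)$ for the number of irreducible components of an algebraic set $Y$.

\subsection{The number of irreducible components}
The space of bivector fields on $\PP^n$ has dimension about $n^4/4$, so B\'ezout's Theorem gives $\kappa(\cP_n)\le\exp(O(n^4))$. We know of no better upper bound in the literature. Our first result lowers the exponent from $4$ to $3$.

\begin{THM}\label{T:upper}
There is a constant $C$ such that, for every $n\ge2$,
\[
\kappa(\cP_n)\le\exp\big(C\,n^3(\log n)^3\big).
\]
\end{THM}

Our second result shows that this exponent is the correct one.

\begin{THM}\label{T:lower}
There is a constant $C$ such that, for every sufficiently large $n$,
\[
\kappa(\cP_n)\ge\exp\big(n^3e^{-C\sqrt{\log n}}\big).
\]
\end{THM}

Together they give
\[
\kappa(\cP_n)=\exp\big(n^{3+o(1)}\big).
\]
The proofs give the same bounds for quadratic Poisson structures on $\C^n$, see Subsection \ref{S:lift}. We do not determine the order of $\log\kappa(\cP_n)$ beyond the factor $n^{o(1)}$.

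A list indexed by partitions of $n+1$, or by graphs on $n+1$ vertices with polynomially many possible labels on each edge, has at most $\exp(O(n^2\log n))$ entries. By Theorem \ref{T:lower}, any such list misses almost all the components.

\subsection{About the proofs}
For Theorem \ref{T:upper} we show that the equation $[\Pi,\Pi]=0$ can be solved by linear algebra once $O(n^3(\log n)^2)$ well chosen linear functions of $\Pi$ are known. The strategy of making the Jacobi identity linear by fixing a small part of the bracket goes back to Sims' enumeration of $p$-groups \cite{Sims}. Our choice of linear functions rests on a principle from algebraic shifting, cf. \cite{BN}.

For Theorem \ref{T:lower} we first show that families of quadratic Poisson structures with a diagonal symmetry produce components of $\cP_n$. Symmetries with general eigenvalues are used in a similar way, to exclude non-resonant deformations, in \cite[Section 5]{LP}. We then choose the symmetry so that the Jacobi identity describes matrices of low rank with a prescribed set of zero entries. The set of zeros comes from Behrend's spheres \cite{Behrend}, in the manner of Ruzsa and Szemer\'edi \cite{RS}, and it produces $n^{3-o(1)}$ independent equations of the form $\xi\eta=0$.

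\section{Quadratic Poisson structures}

This section fixes the notation and states the known results that we use. All algebraic sets are complex and carry their reduced structure.

\subsection{Lifting to affine space}\label{S:lift}
Let $\cQ_n$ be the cone of Poisson structures on $\C^n$ whose coefficients are homogeneous quadratic polynomials. We call them {\bf quadratic Poisson structures}.

Put $\vecs^p=H^0(\PP^n,\bigwedge^pT\PP^n)$ and let $E=\sum_{i=0}^nx_i\partial_{x_i}$. By the Euler sequence, $\vecs^p$ is the space of $p$-vector fields on $\C^{n+1}$ with homogeneous coefficients of degree $p$, modulo those of the form $E\wedge\gamma$. This description is compatible with Schouten brackets. The following result is due to Bondal \cite{Bondal} and Polishchuk \cite[Theorem 12.1]{Polishchuk}.

\begin{thm}\label{T:lift}
Every Poisson structure on $\PP^n$ is induced by a quadratic Poisson structure on $\C^{n+1}$.
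\end{thm}

The target of a surjective morphism has at most as many components as its source. Hence
\begin{equation}\label{E:lift}
\kappa(\cP_n)\le\kappa(\cQ_{n+1}).
\end{equation}
We will bound the right-hand side from above and the left-hand side from below. Both theorems therefore hold for $\cQ_n$ as well.

\subsection{Two classical facts}
The first is a form of B\'ezout's inequality, see \cite{Heintz}.

\begin{thm}\label{T:bezout}
If $Y\subset\C^r$ is the zero set of any collection of polynomials of degree at most $d$, with $d\ge1$, then $\kappa(Y)\le d^r$.
\end{thm}

The second is the de Rham--Saito division lemma \cite{Saito}.

\begin{thm}\label{T:saito}
Let $v_1,\ldots,v_s$ be polynomial vector fields on an affine space such that the zero set of $v_1\wedge\cdots\wedge v_s$ has codimension greater than $p$. If a polynomial $p$-vector field $\beta$ satisfies $v_1\wedge\cdots\wedge v_s\wedge\beta=0$, then $\beta=\sum v_i\wedge\beta_i$ for some polynomial $(p-1)$-vector fields $\beta_i$.
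\end{thm}

\section{Linearizing the Jacobi identity}

In this section we prove Theorem \ref{T:upper}. Let $V=\C^n$, let $W=S^2V^*\otimes\bigwedge^2V$ be the space of quadratic bivector fields on $V$, and put $N=\dim W\le n^4$.

\subsection{Adapted bases}
The next lemma says that, in general bases, the members of a small space of multilinear forms are detected by coefficients with small indices. It is a version of the fact that generic initial spaces are shifted, cf. \cite{BN}.

\begin{lemma}\label{L:bases}
Let $V_1,\ldots,V_p$ be finite-dimensional vector spaces, and consider a finite family of vector spaces of multilinear forms on $V_1\times\cdots\times V_p$. There are bases $(v^s_i)_{i\ge1}$ of the spaces $V_s$ with the following property. If $J$ belongs to the family and $f\in J$ is non-zero, then
\[
f(v^1_{i_1},\ldots,v^p_{i_p})\ne0\quad\text{for some indices with}\quad i_1i_2\cdots i_p\le\dim J .
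\]
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. We choose a basis $v^1_1,v^1_2,\ldots$ of $V_1$ one vector at a time. For $J$ in the family, let $J_j$ be the space of forms in $J$ whose contractions with $v^1_1,\ldots,v^1_j$ vanish. We take $v^1_j$ independent of the previous vectors and such that, for every $J$, the map $f\mapsto f(v,\cdot)$ on $J_{j-1}$ has its maximal rank at $v=v^1_j$. These are finitely many dense open conditions.

Let $J'_j$ be the image of this map for $v=v^1_j$. The spaces $J_j$ decrease, so the maximal ranks $\dim J'_j$ do not increase with $j$. Their sum is $\dim J$. Thus $j\dim J'_j\le\dim J$.

Choose the bases of $V_2,\ldots,V_p$ by applying the induction hypothesis to the family of all the $J'_j$. Given a non-zero $f\in J$, let $j$ be the first index with $f(v^1_j,\cdot)\ne0$. This contraction belongs to $J'_j$, so it has a non-zero coefficient with $i_2\cdots i_p\le\dim J'_j\le(\dim J)/j$.
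\end{proof}

\subsection{A subspace of small codimension}\label{S:H}
We regard $\Pi\in W$ as a multilinear form in two vectors and two covectors. The Schouten bracket of two elements of $W$ is symmetric in its arguments and lies in $S^3V^*\otimes\bigwedge^3V$. We regard it as a multilinear form in three vectors $v^1,v^2,v^3$ and three covectors $v^4,v^5,v^6$.

Call a three-element subset $I\subset\{1,\ldots,6\}$ \emph{mixed} if it is neither $\{1,2,3\}$ nor $\{4,5,6\}$. There are $18$ mixed subsets. Inserting the arguments indexed by $I$ into $\Pi$ gives an element $\Pi(v^I)$ of $V$ or of $V^*$. In coordinates, the Schouten bracket differentiates the coefficients of one bivector field along a leg of the other. Polarizing this formula we get
\begin{equation}\label{E:bracket}
[\Pi,\Pi'](v^1,\ldots,v^6)=\sum_{I\text{ mixed}}c_I\,\big\langle\Pi(v^I),\Pi'(v^{I^c})\big\rangle
\end{equation}
for some constants $c_I$.

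Fix bases $(v^s_i)$ of $V$ for $s\le3$, and of $V^*$ for $s\ge4$. Let $\tau$ be the linear map which sends a six-linear form to the list of its coefficients with $i_1\cdots i_6\le n^4$. Let $H\subset W$ be the space of all $\Theta$ such that
\[
\Theta\big((v^s_{i_s})_{s\in I}\big)=0\quad\text{whenever $I$ is mixed and }\prod_{s\in I}i_s\le n^2 .
\]

\begin{lemma}\label{L:H}
The codimension $r$ of $H$ in $W$ is at most $18\,n^3(1+2\log n)^2$. Moreover, $\tau[\Theta,\Theta']=0$ for all $\Theta,\Theta'\in H$.
\end{lemma}

\begin{proof}
The number of triples of positive integers with product at most $M$ is bounded by $\sum_{i,j\le M}M/(ij)\le M(1+\log M)^2$. Take $M=n^2$. Each mixed subset and each triple impose $n$ linear conditions, which gives the first claim.

If $i_1\cdots i_6\le n^4$ and $I$ is mixed, then the product of the indices over $I$ or over $I^c$ is at most $n^2$. So every term of \eqref{E:bracket} vanishes.
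\end{proof}

Choose a complement $L$ of $H$ in $W$. For $t\in L$ define
\begin{align*}
K(t)&=\{\Theta\in H\mid\tau[t,\Theta]=0\},\\
\mathcal A(t)&=\{h\in H\mid\tau[t,t+2h]=0,\ \text{and }[t+h,\Theta]=0\text{ for all }\Theta\in K(t)\}.
\end{align*}
For fixed $t$, both sets are defined by linear equations.

\begin{prop}\label{P:linear}
Let $\Pi=t+h_0$, with $t\in L$ and $h_0\in H$, be a Poisson structure such that $\tau$ is injective on $[\Pi,W]$. Then the affine space $t+\mathcal A(t)$ contains $\Pi$ and is contained in $\cQ_n$.
\end{prop}

\begin{proof}
Lemma \ref{L:H} gives $\tau[t,t+2h_0]=\tau[\Pi,\Pi]=0$. For $\Theta\in K(t)$ it gives $\tau[\Pi,\Theta]=\tau[t,\Theta]=0$, and so $[\Pi,\Theta]=0$ by the hypothesis. Hence $h_0\in\mathcal A(t)$.

Let $h\in\mathcal A(t)$ and $\Theta=h-h_0$. Subtracting the first equations for $h$ and $h_0$ shows that $\Theta\in K(t)$. The second equations then give $[\Pi,\Theta]=[\Pi+\Theta,\Theta]=0$. Therefore
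\[
[\Pi+\Theta,\Pi+\Theta]=[\Pi,\Pi]+[\Pi,\Theta]+[\Pi+\Theta,\Theta]=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:upper}}
We need Cramer's rule in the following form.

\begin{lemma}\label{L:cramer}
Let $M(t)h=b(t)$ be a linear system in $h\in H$ whose coefficients are polynomials of degree at most $d$ in $t\in L$. Let $F\subset L$ be a finite set on which the system is solvable and $M(t)$ has constant rank. There are a polynomial $\Delta$ on $L$ and a polynomial map $\Psi:L\times H\to H$, both of degree at most $Nd$ in $t$, such that for every $t\in F$ we have $\Delta(t)\neq0$ and the set of solutions is $\{\Psi(t,s)/\Delta(t)\mid s\in H\}$. If $b=0$ then $\Psi$ is linear in $s$.
\end{lemma}

\begin{proof}
Let $e\le N$ be the rank. If $e=0$, take $\Delta=1$ and $\Psi=s$. Otherwise choose general constant matrices $U,U'$ such that $M_0=UMU'$ has size $e\times e$. It is invertible on $F$. Put
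\[
\Delta=\det M_0,\qquad\Psi(t,s)=\Delta\,s+U'\operatorname{adj}(M_0)\,U\,(b-Ms).
\]
On $F$ the matrices $M$ and $UM$ have the same kernel, so the system is equivalent to $UMh=Ub$. The vector $\Psi/\Delta$ solves the latter, and it equals $s$ when $s$ is a solution.
\end{proof}

On each component of $\cQ_n$ mark one point which lies on no other component. Apply Lemma \ref{L:bases} to the spaces $[\Pi,W]$ with $\Pi$ marked, and use the resulting bases in Subsection \ref{S:H}. These spaces have dimension at most $n^4$, so $\tau$ is injective on each of them. Thus Proposition \ref{P:linear} applies to every marked point.

Divide the marked points $t+h_0$ into at most $(N+1)^2$ classes according to the dimensions of $K(t)$ and $\mathcal A(t)$. Fix a class and let $F$ be its projection to $L$. Lemma \ref{L:cramer}, applied to the equations of $K(t)$, gives polynomial vectors of degree at most $N$ which span $K(t)$ for all $t\in F$. Using these vectors, we can define $\mathcal A(t)$ for $t\in F$ by a single linear system with coefficients of degree at most $N+1$. A second application of the lemma gives $\Delta$ and $\Psi$, of degree at most $N(N+1)$ in $t$, which parametrize $\mathcal A(t)$ for $t\in F$.

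Consider the set
\[
\Sigma=\big\{t\in L\ \big|\ \Delta(t)\ne0,\ \text{and }\Delta(t)\,t+\Psi(t,s)\in\cQ_n\text{ for all }s\in H\big\}.
\]
It contains $F$ by Proposition \ref{P:linear}. It is open in a subset of $L\simeq\C^r$ defined by polynomials of degree at most $2(N+1)^2$. Theorem \ref{T:bezout} gives $\kappa(\Sigma)\le(2(N+1)^2)^r$.

For each component $\Sigma'$ of $\Sigma$, the image of $\Sigma'\times H$ under $(t,s)\mapsto t+\Psi(t,s)/\Delta(t)$ is an irreducible subset of $\cQ_n$. It therefore contains at most one marked point. Every marked point of our class lies in one of these images. Summing over the classes,
\[
\kappa(\cQ_n)\le(N+1)^2\big(2(N+1)^2\big)^r .
\]
Since $N\le n^4$ and $r=O(n^3(\log n)^2)$, Theorem \ref{T:upper} follows from \eqref{E:lift}. \qed

\section{Poisson structures with a diagonal symmetry}

We now turn to Theorem \ref{T:lower}. Throughout this section $A=\sum_{i=1}^na_ix_i\partial_{x_i}$ is a vector field on $\C^n$ with integer eigenvalues $a_i$, each of multiplicity at most $n-3$. In particular $n\ge4$. Put
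\[
\cQ^A=\{\Pi\in\cQ_n\mid[A,\Pi]=0\}.
\]
Our goal is the following comparison.

\begin{prop}\label{P:symmetry}
We have $\kappa(\cP_n)\ge\kappa(\cQ^A)/(n+1)!$.
\end{prop}

\subsection{A Poisson structure of rank two}
The commuting vector fields $E_0=x_0\partial_{x_0}$ and $A$ define a homomorphism $\iota:(\C^*)^2\to G=\GL_{n+1}(\C)$. Write $\vecs^p=\vecs^p_0\oplus\vecs^p_*$, where $\vecs^p_0$ is the space of invariants of $\iota$ and $\vecs^p_*$ is the sum of the other weight spaces.

Restriction to the chart $x_0=1$ identifies the $E_0$-invariant bivector fields on $\PP^n$ with the quadratic bivector fields on $\C^n$. Hence $\cQ^A=\cP_n\cap\vecs^2_0$. The bivector field $\Pi_\infty=E_0\wedge A$ belongs to $\cQ^A$, and its bracket with every invariant multivector field is zero.

\begin{lemma}\label{L:exact}
The kernel of $[\Pi_\infty,\cdot\,]$ on $\vecs^2_*$ is $[\Pi_\infty,\vecs^1]$.
\end{lemma}

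\begin{proof}
On the weight space where $E_0$ and $A$ act by $(\lambda,\mu)$, the operator $[\Pi_\infty,\cdot\,]$ is, up to sign, the exterior product with $v=\mu E_0-\lambda A$. This shows that $[\Pi_\infty,\vecs^1]$ lies in $\vecs^2_*$ and in the kernel. Conversely, let $\beta$ be a quadratic bivector field on $\C^{n+1}$ of weight $(\lambda,\mu)\ne(0,0)$ which represents an element of the kernel. Then $E\wedge v\wedge\beta=0$. It is enough to write $\beta=E\wedge\beta_1+v\wedge\beta_2$ with polynomial $\beta_i$, since we can then replace each $\beta_i$ by its linear part of weight $(\lambda,\mu)$.

Suppose $\lambda\ne0$. The zero set of $E\wedge v$ is the union of the eigenspaces of $v$. These have dimension at most $n-2$ in $\C^{n+1}$, and Theorem \ref{T:saito} applies.

Suppose $\lambda=0$, so that $v=\mu E_0$. Then $\beta=\beta'+E_0\wedge\beta''$, where $\beta'$ and $\beta''$ involve neither $x_0$ nor $\partial_{x_0}$. The equation becomes $(E-E_0)\wedge\beta'=0$. Theorem \ref{T:saito} gives $\beta'=(E-E_0)\wedge\beta_1$, and so $\beta=E\wedge\beta_1+E_0\wedge(\beta''-\beta_1)$.
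\end{proof}

\begin{lemma}\label{L:component}
If $Y$ is a component of $\cQ^A$, then $\overline{G\cdot Y}$ is a component of $\cP_n$.
\end{lemma}

\begin{proof}
Let $R$ be a complement of $[\Pi_\infty,\vecs^1]$ in $\vecs^2_*$. Consider the following two Zariski open conditions on $\Pi\in\cQ^A$:
\[
[\Pi,\cdot\,]\text{ is injective on }R,\qquad[\Pi,\vecs^1]+\vecs^2_0+R=\vecs^2 .
\]
They hold at $\Pi_\infty$ by Lemma \ref{L:exact}. Scalings, and translations by multiples of $\Pi_\infty$, form connected groups which preserve $\cQ^A$. They therefore preserve $Y$, and so $\Pi_\infty\in Y$. Thus we can choose $\Pi\in Y$ which satisfies both conditions and lies on no other component of $\cQ^A$.

By the second condition, the action map $G\times(\vecs^2_0\oplus R)\to\vecs^2$ is a submersion at $(1,\Pi)$. So every Poisson structure close to $\Pi$ has the form $g\cdot(\Pi_0+\Theta)$, with $\Pi_0\in\vecs^2_0$ close to $\Pi$ and $\Theta\in R$ small. The component in $\vecs^3_*$ of the Jacobi identity for $\Pi_0+\Theta$ is
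\[
2[\Pi_0,\Theta]+[\Theta,\Theta]_*=0 .
\]
By the first condition, the first term has norm at least $c\|\Theta\|$, with $c>0$ independent of $\Pi_0$. The second term is $O(\|\Theta\|^2)$. Hence $\Theta=0$, and $\Pi_0$ is a point of $\cQ^A$ close to $\Pi$, so $\Pi_0\in Y$. We have shown that the irreducible set $G\cdot Y$ contains a neighborhood of $\Pi$ in $\cP_n$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{P:symmetry}}
Let $Y_1,\ldots,Y_s$ be distinct components of $\cQ^A$ which give the same component of $\cP_n$. We must show that $s\le(n+1)!$.

Let $Y_i^\circ$ be the set of points of $Y_i$ lying on no other component of $\cQ^A$. The sets $G\cdot Y_i^\circ$ are constructible and dense in the same irreducible variety. They have a common point $\Pi=g_i\cdot\Pi_i$, with $\Pi_i\in Y_i^\circ$. Each homomorphism $\iota_i=g_i\,\iota\,g_i^{-1}$ takes values in the stabilizer of $\Pi$. The maximal tori of this group are conjugate. After multiplying the $g_i$ on the left by elements of the stabilizer, we may assume that all the $\iota_i$ take values in one torus. They are then diagonal in a common basis of $\C^{n+1}$, and each is given by an ordering of the $n+1$ characters of $\iota$. This leaves at most $(n+1)!$ possibilities.

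If $\iota_i=\iota_j$, then $g_j^{-1}g_i$ centralizes $\iota$. The centralizer is a product of general linear groups. It is connected and preserves $\cQ^A$, so it preserves $Y_i$. Hence $\Pi_j=g_j^{-1}g_i\cdot\Pi_i\in Y_i$, and $i=j$. \qed

\section{A system of tensor equations}

In this section we choose $A$ so that $\cQ^A$ maps onto a variety which is easier to analyze.

\subsection{The variety $\cN$}\label{S:N}
Fix non-zero vector spaces $X_1,\ldots,X_4$ and $Z_0,\ldots,Z_4$, and a vector space $\Omega$ with basis $\omega_0,\ldots,\omega_\ell$, where $\ell\ge3$. Our unknowns are
\[
P\in\Hom(Z_0,X_1\otimes X_2),\qquad Q\in Z_0\otimes X_3\otimes X_4,
\]
and, for $i=1,\ldots,4$,
\begin{gather*}
\Phi_i,\Phi_i'\in\Hom(Z_i,X_i\otimes\Omega),\qquad S_i\in Z_i\otimes\bigotimes_{j\ne i}X_j,\\
\alpha_i,\alpha_i'\in\End Z_i,\qquad\beta_i,\beta_i'\in\End X_i .
\end{gather*}
We write $P(Q)$ and $\Phi_i(S_i)$ for the results of applying $P$ and $\Phi_i$ to the first factors of $Q$ and $S_i$. Let $\cN$ be the algebraic set defined by
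\begin{gather}
P(Q)\otimes\omega_0=\sum_{i=1}^4\Phi_i(S_i)\quad\text{in }X_1\otimes X_2\otimes X_3\otimes X_4\otimes\Omega,\label{E:main}\\
\Phi_i\,\alpha_i=(\beta_i\otimes1)\,\Phi_i',\qquad\Phi_i\,\alpha_i'=(\beta_i'\otimes1)\,\Phi_i'\qquad(i=1,\ldots,4).\label{E:aux}
\end{gather}
Put
\[
n_0=\dim Z_0+2\dim\Omega+2\sum_{i=1}^4(\dim X_i+\dim Z_i)+12 .
\]

\begin{prop}\label{P:encode}
For every $n\ge n_0$ we have $\kappa(\cP_n)\ge\kappa(\cN)/(n+1)!$.
\end{prop}

\subsection{The choice of weights}
The coordinates of $\C^n$ will be of three kinds, denoted by $y$, $z$ and $w$. We partition the coordinates $y$ and $w$ into groups. A \emph{$y$-block} is the span of the vector fields $\partial_y$ of one group, and a \emph{$w$-block} is the span of the functions $w$ of one group. The blocks are the following.
\begin{itemize}
\item Two $y$-blocks $X_1,X_2$ and two $w$-blocks $X_3,X_4$, identified with the given vector spaces.
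\item For $i=1,\ldots,4$, three blocks $X_i'\simeq Z_i^*$, $F_i\simeq\C^2$ and $F_i'\simeq\C$. We choose their kinds so that exactly two of $X_i,X_i',F_i,F_i'$ are $y$-blocks.
\item For $j=0,\ldots,\ell$, a $w$-block $U_j$ and a $y$-block $U_j'$, both of dimension one. We identify $U_j\otimes U_j'$ with $\C\omega_j$.
\item If $n>n_0$, one more $w$-block, of dimension $n-n_0$.
\end{itemize}

Let $\Gamma$ be the free abelian group on the set of blocks. The \emph{length} of an element is the sum of the absolute values of its coefficients. A \emph{triple} is a sum of three blocks, not necessarily distinct. In $\Gamma$ put
\[
\varepsilon_0=X_1+X_2+X_3+X_4,\qquad\varepsilon_i=X_i+X_i'+F_i+F_i',\qquad u_j=U_j+U_j' .
\]
Let $\Gamma_0$ be the set of elements of $\Gamma$ which are rational combinations of the $\varepsilon_i+u_j$, for $0\le i\le4$ and $0\le j\le\ell$.

\begin{lemma}\label{L:resonance}
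No sum of four blocks belongs to $\Gamma_0$. Two distinct triples are congruent modulo $\Gamma_0$ if and only if they form one of the pairs
\[
\{B+u_j,\ B+u_{j'}\}\quad(B\text{ a block}),\qquad\{\varepsilon_0-X_i,\ \varepsilon_i-X_i\}\quad(1\le i\le4).
\]
\end{lemma}

\begin{proof}
An element of $\Gamma_0$ has the form $\sum\mu_i\varepsilon_i+\sum\nu_ju_j$ with $\sum\mu_i=\sum\nu_j$. Looking at the coefficients of $F_i$, $X_i$ and $U_j$, we see that all the $\mu_i$ and $\nu_j$ are integers. The sum of its coefficients is $6\sum\mu_i$, which cannot be $4$. This proves the first claim.

If the element is a difference of two triples, then $\sum\mu_i=\sum\nu_j=0$, and its length satisfies
\[
\sum_{i=1}^4\big(3|\mu_i|+|\mu_0+\mu_i|\big)+2\sum_j|\nu_j|\le6 .
\]
If $\mu=0$, the only non-zero solutions are the elements $u_j-u_{j'}$. They give the first kind of pair. If $\mu\ne0$ and $\mu_0=0$, then two of the $\mu_i$ are non-zero and the first sum is at least $8$, which is impossible. If $\mu_0\ne0$, then every term of the first sum is at least $1$, and a term with $\mu_i\ne0$ is at least $3$. There is such a term, so equality holds. This forces $\nu=0$, and the element is $\pm(\varepsilon_i-\varepsilon_0)$. It gives the second kind of pair. The converse is clear.
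\end{proof}

Choose a homomorphism $\deg:\Gamma\to\mathbb Z$ which vanishes on $\Gamma_0$ and on no other element of length at most $6$. This is possible because $\Gamma/\Gamma_0$ is free and there are finitely many such elements. We let $[A,\cdot\,]$ act on each block $B$ as multiplication by $\deg B$.

The coordinates $z$ form nine groups, indexed by bases of $Z_0$, of $Z_i$ and of $Z_i'=X_i^*$, for $i=1,\ldots,4$. The total number of coordinates is then $n$. To each group we attach two triples:
\[
\begin{array}{c|c|c}
\text{group}&\text{first triple}&\text{second triple}\\\hline
Z_0&X_1+X_2+U_0&X_3+X_4+U_0'\\
Z_i&X_i+u_0&\varepsilon_0-X_i\\
Z_i'&X_i'+u_0&\varepsilon_i-X_i'
\end{array}
\]
In each row the two triples have opposite degrees. One of them, say $\gamma$, contains two $y$-blocks, and the other contains one. We set $A(z)=-(\deg\gamma)\,z$ for the coordinates $z$ of that group.

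This defines $A$. The blocks $U_0,\ldots,U_3$ have distinct degrees, because $U_j$ and $U_j'$ have the same coefficient in every element of $\Gamma_0$. So each eigenvalue of $A$ has multiplicity at most $n-3$.

\subsection{Proof of Proposition \ref{P:encode}}
By Proposition \ref{P:symmetry}, it suffices to find a surjective morphism $\cQ^A\to\cN$.

Give $y,z,w$ the \emph{heights} $0,1,2$, and give $\partial_y,\partial_z,\partial_w$ the opposite heights. The Schouten bracket is additive on heights. A quadratic bivector monomial has height at most $4$, with equality only for the monomials $ww'\,\partial_y\wedge\partial_{y'}$. None of these is $A$-invariant, by the first part of Lemma \ref{L:resonance}. So the terms of any $\Pi\in\cQ^A$ have height at most $3$. If $\Pi_3$ is its part of height $3$, then $[\Pi_3,\Pi_3]$ is the part of height $6$ of $[\Pi,\Pi]$, and it vanishes. Thus $\Pi\mapsto\Pi_3$ is a retraction of $\cQ^A$ onto its subset of elements of pure height $3$. We claim that this subset is isomorphic to $\cN$.

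A quadratic bivector field of pure height $3$ has the form
\[
\Pi=\sum_z\big(z\,\sigma_z+\partial_z\wedge\theta_z\big),
\]
where $\sigma_z$ is a combination of monomials $w\,\partial_y\wedge\partial_{y'}$, and $\theta_z$ is a combination of monomials $ww'\,\partial_y$. Neither $y$ nor $\partial_w$ appears in $\Pi$. Hence
\begin{equation}\label{E:jacobi}
[\Pi,\Pi]=\pm2\sum_z\sigma_z\wedge\theta_z .
\end{equation}
Define the \emph{type} of a monomial in the $w$ and $\partial_y$ to be the sum in $\Gamma$ of the blocks of its factors. Then $\Pi$ is $A$-invariant if and only if the types occurring in $\sigma_z$ and $\theta_z$ are congruent modulo $\Gamma_0$ to the corresponding triples of the table. Lemma \ref{L:resonance} lists these types. We collect the coefficients into tensors, letting $z$ index the dual basis for the first triple and the basis itself for the second.
\begin{itemize}
\item For $Z_0$, only the two triples of the table occur. They give $P$ and $Q$.
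\item For $Z_i$, the types $X_i+u_j$ give $\Phi_i\in Z_i^*\otimes X_i\otimes\Omega$. The type $\varepsilon_0-X_i$ gives $S_i$. The type $\varepsilon_i-X_i$ gives an element of $Z_i\otimes Z_i^*\otimes\C^2$, that is, a pair $(\alpha_i,\alpha_i')$.
\item For $Z_i'$, the types $X_i'+u_j$ give $\Phi_i'\in X_i\otimes Z_i^*\otimes\Omega$. The type $\varepsilon_i-X_i'$ gives an element of $X_i^*\otimes X_i\otimes\C^2$, that is, a pair $(\beta_i,\beta_i')$.
\end{itemize}
Every term of \eqref{E:jacobi} has one of the types $\varepsilon_i+u_j$. Each of these is a sum of six distinct blocks, whose product is identified with their tensor product. The terms with $i=0$ add up to
\[
\pm P(Q)\otimes\omega_0+\sum_{i=1}^4\pm\Phi_i(S_i).
\]
For $i\ge1$, the two components along $F_i\simeq\C^2$ are
\[
\pm\Phi_i\alpha_i\pm(\beta_i\otimes1)\Phi_i'\qquad\text{and}\qquad\pm\Phi_i\alpha_i'\pm(\beta_i'\otimes1)\Phi_i' .
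\]
Each of $Q,S_i,\alpha_i,\alpha_i',\beta_i,\beta_i'$ appears in just one term, so it can absorb the sign of that term. We obtain exactly the equations \eqref{E:main} and \eqref{E:aux}. \qed

\section{Matrices with prescribed zeros}

It remains to choose the dimensions so that $\cN$ has many components. The tensor $P(Q)$ is a matrix of rank at most $\dim Z_0$. The equations \eqref{E:aux} will single out bases for its rows and columns, and \eqref{E:main} will force certain entries to vanish.

\subsection{The forbidden entries}
Let $k$ be a large integer. Put $\Lambda=\{1,\ldots,2^k\}^k\subset\mathbb R^k$ and $m=\#\Lambda=2^{k^2}$. We write $|\cdot|$ for the Euclidean norm.

There are $m^2/2^k-m\ge m^2/2^{k+1}$ ordered pairs $(p,q)$ of distinct points of $\Lambda$ whose midpoint is in $\Lambda$. For each of them $|p-q|^2/4$ is a positive integer not exceeding $k4^{k-1}$. Let $\rho$ be the most frequent value. Then the set
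\[
\mathcal M=\Big\{(a,p,q)\in\{1,\ldots,m\}\times\Lambda\times\Lambda\ \Big|\ |p-q|^2=4\rho,\ \tfrac{p+q}2\in\Lambda\Big\}
\]
satisfies
\begin{equation}\label{E:M}
\#\mathcal M\ge\frac{m^3}{k\,2^{3k-1}}\ge2^{3k^2-4k}.
\end{equation}

Let $I_1=I_3=\{0,1,\ldots,m\}$ and $I_2=I_4=\Lambda$. We consider matrices $T$ with rows indexed by $I_1\times I_2$ and columns indexed by $I_3\times I_4$, and we denote their entries by $T(a,p;b,q)$. A position $(a,p;b,q)$ is {\bf forbidden} in the following three cases:
\begin{enumerate}
\item[(F1)] $a=b=0$ and $p\ne q$;
\item[(F2)] exactly one of $a,b$ is zero, and $|p-q|^2\ne\rho$;
\item[(F3)] $a=b\ne0$ and $|p-q|^2=4\rho$.
\end{enumerate}
We say that $T$ is {\bf admissible} if it has rank at most $m$, it vanishes at the forbidden positions, and $T(0,c;0,c)\ne0$ for every $c\in\Lambda$. For $\mu=(a,p,q)\in\mathcal M$ and $c=(p+q)/2$, put
\[
\xi_\mu(T)=T(a,p;0,c),\qquad\eta_\mu(T)=T(0,c;a,q).
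\]

\begin{lemma}\label{L:matrices}
Every admissible matrix satisfies $\xi_\mu\eta_\mu=0$ for all $\mu\in\mathcal M$. For every subset $\mathcal S\subset\mathcal M$ there is an admissible matrix $T_{\mathcal S}$ with $\xi_\mu\ne0$ for $\mu\in\mathcal S$ and $\eta_\mu\ne0$ for $\mu\notin\mathcal S$.
\end{lemma}

\begin{proof}
By (F1), the $m\times m$ submatrix with $a=b=0$ is diagonal and invertible. The rank condition is therefore equivalent to the identities
\begin{equation}\label{E:schur}
T(a,p;b,q)=\sum_{c\in\Lambda}\frac{T(a,p;0,c)\,T(0,c;b,q)}{T(0,c;0,c)}\qquad(a,b\ne0).
\end{equation}
Consider a position of type (F3). By (F2), a non-zero term of the sum has $|p-c|=|c-q|=\sqrt\rho$. Since $|p-q|=2\sqrt\rho$, the point $c$ is the midpoint of $p$ and $q$. So the sum is zero if $(a,p,q)\notin\mathcal M$, and it is a non-zero multiple of $\xi_\mu\eta_\mu$ if $\mu=(a,p,q)\in\mathcal M$. This proves the first claim.

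The entries $\xi_\mu$ and $\eta_\mu$ occupy pairwise distinct positions, because the midpoint and one endpoint determine the other endpoint. None of these positions is forbidden. Set $T(0,c;0,c)=1$ for all $c$, set $\xi_\mu=1$ for $\mu\in\mathcal S$, and set $\eta_\mu=1$ for $\mu\notin\mathcal S$. Let the other entries with $ab=0$ be zero, and define the rest by \eqref{E:schur}. By the previous paragraph this matrix is admissible.
\end{proof}

\subsection{Describing the zeros by subspaces}
The forbidden positions can be recognized by linear algebra in a space of dimension $m^{o(1)}$. The construction is a span program in the sense of \cite{KW}.

\begin{lemma}\label{L:span}
For large $k$ there are a vector space $\Omega$ with $4\le\dim\Omega\le2^{3k}$, a non-zero vector $\omega_0\in\Omega$, and non-zero subspaces $K^i_x\subset\Omega$, for $1\le i\le4$ and $x\in I_i$, with the following properties.
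\begin{enumerate}
\item If $(a,p;b,q)$ is forbidden, the sum $\C\omega_0+K^1_a+K^2_p+K^3_b+K^4_q$ is direct.
\item If $(a,p;b,q)$ is not forbidden, then $\omega_0\in K^1_a+K^2_p+K^3_b+K^4_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{clause} is a condition of the form ``$a\in D$, $b\in D'$ and $|p-q|^2=t$'', for given sets $D,D'$ and a given integer $t$. A position is not forbidden exactly when it satisfies one of the following clauses:
\begin{itemize}
\item $a=0$, $b=0$, with $t=0$;
\item $a=0$, $b\ne0$, with $t=\rho$, and the same with $a$ and $b$ exchanged;
\item $a\ne0$, $b\ne0$, with one clause for each $t\in\{0,\ldots,k4^k\}$ other than $4\rho$;
\item $a\ne0$ has $j$th binary digit $s$ and $b\ne0$ has $j$th binary digit $1-s$, with $t=4\rho$; there is one clause for each $0\le j\le k^2$ and $s\in\{0,1\}$.
\end{itemize}
There are $O(k4^k)$ clauses. Let $\Omega$ be the direct sum of $\C\omega_0$ and one copy of $\C e\oplus\C e'\oplus\C^{k+2}$ for each clause. Its dimension is $O(k^24^k)$.

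Consider the vector $v(p)=(1,p,|p|^2)\in\C^{k+2}$ and the linear form $f_{t,q}$ with coefficients $(|q|^2-t,-2q,1)$. They satisfy $f_{t,q}(v(p))=|p-q|^2-t$. We define the subspaces by generators. Each clause $(D,D',t)$ contributes the following ones, formed in its own summand:
\[
\begin{array}{ll}
\omega_0-e\ \text{ to }K^1_a,\text{ if }a\in D;\qquad&e'+v(p)\ \text{ to }K^2_p;\\[2pt]
e-e'\ \text{ to }K^3_b,\text{ if }b\in D';&\text{a basis of }\ker f_{t,q}\ \text{ to }K^4_q .
\end{array}
\]
If the position satisfies a clause, then $v(p)\in\ker f_{t,q}$, and
\[
\omega_0=(\omega_0-e)+(e-e')+(e'+v(p))-v(p).
\]
This proves (2).

A linear relation modulo $\omega_0$ among the generators splits into one relation for each clause, of the form
\[
-\lambda_1e+\lambda_3(e-e')+\lambda_2(e'+v(p))+u=0,\qquad u\in\ker f_{t,q}.
\]
Here $\lambda_1=0$ if $a\notin D$, and $\lambda_3=0$ if $b\notin D'$. The relation implies $\lambda_1=\lambda_2=\lambda_3$ and $\lambda_2f_{t,q}(v(p))=0$. So it is trivial unless the position satisfies the clause. This proves (1).
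\end{proof}

\subsection{The components of $\cN$}
Take $\Omega$ as in Lemma \ref{L:span}, and complete $\omega_0$ to a basis. Let $X_i$ be the vector space with basis $(e_x)_{x\in I_i}$, and put
\[
Z_0=\C^m,\qquad Z_i=\bigoplus_{x\in I_i}e_x\otimes K^i_x\subset X_i\otimes\Omega .
\]
Let $\cN$ be the corresponding algebraic set of Subsection \ref{S:N}. Since $\dim Z_i\le(m+1)2^{3k}$, for large $k$ we have
\begin{equation}\label{E:n0}
n_0\le2^{k^2+4k}.
\end{equation}

\begin{prop}\label{P:count}
We have $\kappa(\cN)\ge2^{\#\mathcal M}/\big((m+1)!\big)^4$.
\end{prop}

\begin{proof}
Let $\cN^\circ\subset\cN$ be the open subset where, for every $i$, the map $\Phi_i$ is injective, $\alpha_i$ and $\beta_i$ are invertible, and $B_i=\beta_i'\beta_i^{-1}$ has distinct eigenvalues. Let $\widetilde\cN\to\cN^\circ$ be the finite \'etale covering whose points are the labelings of the eigenvalues of each $B_i$ by $I_i$. Its degree is at most $((m+1)!)^4$. So it is enough to find an open subset of $\widetilde\cN$ with at least $2^{\#\mathcal M}$ components.

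Eliminating $\Phi_i'$ from \eqref{E:aux} gives
\[
(B_i\otimes1)\,\Phi_i=\Phi_i\,\alpha_i'\alpha_i^{-1}.
\]
Thus the image of $\Phi_i$ is a subbundle of the trivial bundle $X_i\otimes\Omega$ which is invariant under $B_i\otimes1$. Over $\widetilde\cN$ it decomposes as
\[
\operatorname{Im}\Phi_i=\bigoplus_{x\in I_i}\mathcal L^i_x\otimes\mathcal K^i_x ,
\]
where the $\mathcal L^i_x$ are the eigenline bundles of $B_i$, and the $\mathcal K^i_x$ are subbundles of the trivial bundle $\Omega$.

Using the eigenlines we view $T=P(Q)$ as a matrix. Its entry $T(a,p;b,q)$ is a section of $\mathcal L^1_a\otimes\mathcal L^2_p\otimes\mathcal L^3_b\otimes\mathcal L^4_q$, and its rank is at most $\dim Z_0=m$. In local trivializations of these line bundles, the corresponding component of \eqref{E:main} gives
\begin{equation}\label{E:entry}
T(a,p;b,q)\,\omega_0\in\mathcal K^1_a+\mathcal K^2_p+\mathcal K^3_b+\mathcal K^4_q .
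\end{equation}
Let $\mathcal U\subset\widetilde\cN$ be the open subset where all the entries $T(0,c;0,c)$ are non-zero, and where the sum $\C\omega_0+\mathcal K^1_a+\mathcal K^2_p+\mathcal K^3_b+\mathcal K^4_q$ is direct for every forbidden position. By \eqref{E:entry}, the matrix $T$ is admissible at every point of $\mathcal U$. Lemma \ref{L:matrices} shows that $\xi_\mu\eta_\mu=0$ on $\mathcal U$. Hence, on each component of $\mathcal U$ and for each $\mu\in\mathcal M$, one of the sections $\xi_\mu,\eta_\mu$ vanishes identically.

Given $\mathcal S\subset\mathcal M$, we now construct a point of $\mathcal U$ with $T=T_{\mathcal S}$. Let $\Phi_i=\Phi_i'$ be the inclusion of $Z_i$ in $X_i\otimes\Omega$, and let $\alpha_i,\beta_i$ be the identity maps. Let $\beta_i'$ be diagonal in the basis $(e_x)$, with distinct eigenvalues, and let $\alpha_i'$ be the restriction of $\beta_i'\otimes1$ to $Z_i$. Then \eqref{E:aux} holds, and $\mathcal K^i_x=K^i_x$ for the obvious labeling. Since $T_{\mathcal S}$ has rank at most $m$, it can be written as $P(Q)$. Its non-zero entries are at positions which are not forbidden, so Lemma \ref{L:span}(2) provides tensors $S_i$ satisfying \eqref{E:main}. The resulting point lies in $\mathcal U$ by Lemma \ref{L:span}(1).

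Finally, suppose that $\mu\in\mathcal S\setminus\mathcal S'$. Then $\xi_\mu\ne0$ at the point attached to $\mathcal S$, and $\eta_\mu\ne0$ at the point attached to $\mathcal S'$. No component of $\mathcal U$ contains both points. Therefore $\kappa(\mathcal U)\ge2^{\#\mathcal M}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:lower}}
Given a large $n$, let $k$ be the largest integer with $2^{k^2+4k}\le n$. Then $k\le\sqrt{\log_2n}$ and $n<2^{k^2+6k+5}$. From \eqref{E:M} we obtain
\[
\#\mathcal M\ge n^3\,2^{-22k-15}.
\]
By \eqref{E:n0} we have $n\ge n_0$. Since $m\le n$, Propositions \ref{P:encode} and \ref{P:count} give
\[
\log_2\kappa(\cP_n)\ge n^3\,2^{-22\sqrt{\log_2n}-15}-5\log_2\big((n+1)!\big).
\]
The last term is $O(n\log n)$, and the theorem follows. \qed

\end{document}
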